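\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
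\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Fil}{Fil}

\title[Redundant points of multiplicity one]{Cox rings of rational surfaces and\\ redundant points of multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J26; Secondary 14C20, 14J50}
\keywords{redundant blow-up, Cox ring, Mori dream surface, automorphism group, canonical cover}

\begin{document}

\begin{abstract}
Hwang and Park proved that a redundant blow-up of a Mori dream rational surface is again a Mori dream surface, except possibly when the anticanonical Iitaka dimension is $0$ and the center has multiplicity one. We settle this case, in every characteristic, by a necessary and sufficient condition. It comes from the following result: a rational surface of anticanonical Iitaka dimension $0$ is a Mori dream surface if and only if its nef divisors are semiample and its automorphisms act on the Picard group through a finite group. As an application, the redundant points which preserve finite generation form a Zariski closed set, unless the anticanonical divisor is a cycle of smooth rational curves.
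\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective rational surface has a finitely generated Cox ring, or is a \emph{Mori dream surface}, exactly when its effective cone is rational polyhedral and its nef divisors are semiample (\cite{HK00}). Either property can be lost by blowing up one point, and it is a basic problem to recognize the points for which both survive.

When $-K_S$ is pseudo-effective, the known results are arranged by the anticanonical Iitaka dimension $\kappa(-K_S)$. Finite generation is automatic for $\kappa(-K_S)=2$ (\cite{TVV11}), and it is governed by a Mordell--Weil group for $\kappa(-K_S)=1$ (\cite{AL11}). Hwang and Park approached all cases through the Zariski decomposition $-K_S=P+N$. They call a point $p$, and the blow-up $\widetilde S\to S$ at $p$, \emph{redundant} if $\mult_pN\geq 1$. Their main result (\cite[Theorem 1.2]{HP}) says that a redundant blow-up of a Mori dream rational surface is a Mori dream surface, except possibly when
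$$\kappa(-K_S)=0\quad\text{and}\quad \mult_pN=1.$$
They show that both outcomes occur in this case, and they ask for conditions which ensure finite generation (\cite[Remarks 1.3 and 4.3]{HP}).

The purpose of this paper is to answer their question with a necessary and sufficient condition. Observe that if $N$ is an integral divisor and $\mult_pN=1$, then $p$ is a smooth point of the scheme $N$. Our main theorem is as follows.

\begin{theorem}\label{main}
Let $S$ be a Mori dream rational surface with $\kappa(-K_S)=0$, and let $f\colon\widetilde S\to S$ be the blow-up at a point $p$ with $\mult_pN=1$. Then the Cox ring of $\widetilde S$ is finitely generated if and only if both of the following hold:
\begin{enumerate}
\item either $N$ is not an integral divisor, or $\cO_N(np)$ extends to a line bundle on $S$ for some $n>0$;
\item the exceptional curve of $f$ has a finite orbit under $\Aut(\widetilde S)$.
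\end{enumerate}
\end{theorem}

\begin{remark}
Neither condition implies the other (Examples \ref{cycle} and \ref{second}). Condition (2) is automatic when $N$ has $\rho(S)-1$ components (Corollary \ref{rankone}).
\end{remark}

By a theorem of Laface and Testa (\cite{LT11}), condition (1) expresses the semiampleness of nef divisors. The difficulty lies in the effective cone: when it is not polyhedral, we have to construct automorphisms. We write $\Aut^*(X)$ for the image of $\Aut(X)$ in the orthogonal group of $\Pic(X)$.

\begin{theorem}\label{criterion}
Let $X$ be a smooth projective rational surface with $\kappa(-K_X)=0$. Then the Cox ring of $X$ is finitely generated if and only if every nef divisor on $X$ is semiample and $\Aut^*(X)$ is finite.
\end{theorem}

The closest earlier result is due to Totaro (\cite[Corollary 5.1]{Tot10}), who proved this over $\C$ when $(X,N)$ is a klt Calabi--Yau pair. That hypothesis fails as soon as $N$ has a component of coefficient one, so it can cover only finitely many of the points in Theorem \ref{main} on a given surface. For complex surfaces with an anticanonical cycle, automorphisms are described by the Torelli theorem (\cite{Loo81}, \cite{GHK15}), and cone theorems were proved by Li (\cite{Li22}); see \cite{Har87b} for irreducible anticanonical curves. In Theorem \ref{criterion} the coefficients of $N$, its singularities and the characteristic are all arbitrary.

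Like Totaro, we pass to the canonical cover. In our situation the cover may be rational, non-normal or inseparable over $X$, and an automorphism of the cover need not give one of $X$. Most of the proof deals with these points.

Next, we let the center vary. Denote by $\cM(S)$ the set of redundant points whose blow-up is a Mori dream surface. For a component $C$ of $N$ of coefficient one, put $C^\circ=\{p\in C:\mult_pN=1\}$. By a \emph{cycle} we mean a reduced nodal cycle of at least two smooth rational curves.

\begin{theorem}\label{locus}
Let $S$ be a Mori dream rational surface with $\kappa(-K_S)=0$. If $N$ is not a cycle, then $\cM(S)$ is Zariski closed. Moreover, suppose that $N$ is an integral divisor, and let $C$ be a component of coefficient one.
\begin{enumerate}
\item If $N$ is a smooth elliptic curve or an irreducible nodal curve, then $\cM(S)$ is finite.
\item If $N$ is a cycle, then $\cM(S)\cap C^\circ$ consists of roots of unity under a suitable isomorphism $C^\circ\simeq\G_m$.
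\item In all other cases, if $\cha k=0$, then $\cM(S)\cap C^\circ$ has at most one point.
\end{enumerate}
\end{theorem}

Thus, unless $N$ is a cycle, infinitely many good centers on $C$ force every center on $C$ to be good. In general families this fails: Lee and Nagaoka (\cite{LN26}) found a family of rational surfaces whose Mori dream fibers lie exactly over the roots of unity. Example \ref{cycle} shows the same behavior for redundant blow-ups, so cycles have to be excluded.

Section \ref{prelim} contains the known criteria that we use and some boundedness lemmas. In Section \ref{autsec} we construct automorphisms of normal surfaces with trivial dualizing sheaf. Theorems \ref{criterion} and \ref{main} are proved in Section \ref{fgsec}, and Theorem \ref{locus} in Section \ref{locussec}. The examples are in Section \ref{exsec}.

The base field $k$ is algebraically closed, and its characteristic $\ell\geq0$ is arbitrary.

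\section{Preliminaries}\label{prelim}

Here we fix notation and prepare the lemmas needed later.

\subsection{Mori dream rational surfaces}

\begin{theorem}[{\cite{HK00}, \cite[Corollary 2.2]{AL11}; see \cite[Section 2.2]{HP}}]\label{mds}
A smooth projective rational surface $X$ is a Mori dream surface if and only if its effective cone is rational polyhedral and every nef divisor is semiample. If $\kappa(-K_X)\geq0$, the first condition holds if and only if $X$ has finitely many $(-1)$-curves and $(-2)$-curves.
\end{theorem}

In particular, a smooth blow-down of a Mori dream surface $X$ is a Mori dream surface. Also $\Aut^*(X)$ is finite, since it permutes the primitive generators of the extremal rays.

If $\kappa(-K_X)=0$ and nef divisors are semiample, then $P=0$. When $P=0$, the divisor $N$ is the only effective $\Q$-divisor in the class $-K_X$, so $|-K_X|\neq\emptyset$ exactly when $N$ is integral. Let $\Lambda_X\subset\Pic(X)$ be the lattice of classes orthogonal to every component of $N$.

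\begin{lemma}[{\cite[Theorem 4.1 and Proposition 5.6]{LT11}}]\label{LT}
Let $X$ be a smooth projective rational surface with $\kappa(-K_X)=0$ and $P=0$. If $N$ is not integral, then every nef divisor is semiample. If $N$ is integral, then every nef divisor is semiample if and only if $\cO_N(L)$ is torsion for all $L\in\Lambda_X$.
\end{lemma}

We use two consequences of the Hodge index theorem without comment. Let $M$ be a numerical class with $M^2>0$. Then only finitely many integral classes $L$ have given values of $L^2$ and $L.M$, and only finitely many isometries of the lattice fix $M$. Recall also that an infinite subgroup of $\mathrm{GL}_n(\Z)$ contains an element of infinite order.

\begin{lemma}[cf.\ \cite{Har87a}]\label{kernel}
Let $Y$ be a smooth projective rational surface. If $\Aut^*(Y)$ is infinite, then the kernel of $\Aut(Y)\to\Aut^*(Y)$ is finite.
\end{lemma}

\begin{proof}
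We have $\rho(Y)\geq3$, so the negative curves span $\Pic(Y)_\Q$. As $\Aut^*(Y)$ is infinite, there are infinitely many of them. The kernel is a linear algebraic group preserving each negative curve. If it is infinite, it contains $\G_a$ or $\G_m$, which has a nonconstant invariant rational function by Rosenlicht's theorem. Then all but finitely many negative curves are components of members of one pencil. However, only finitely many such components are negative.
\end{proof}

\subsection{Blow-down structures}

\begin{lemma}\label{three}
If $M$ is a nef and big divisor on a smooth projective surface $W$, then $-K_W.M\leq 3M^2$.
\end{lemma}

\begin{proof}
Contracting a $(-1)$-curve orthogonal to $M$ changes neither side, so assume that there is none. Every $K_W$-negative extremal ray is then spanned by a curve $R$ with $-K_W.R\leq3$ and $M.R\geq1$. By the cone theorem $K_W+3M$ is nef.
\end{proof}

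Let $Y$ be a smooth projective rational surface with $\rho(Y)\geq2$ and $\kappa(-K_Y)\geq0$. A \emph{blow-down structure} on $Y$ is a sequence
$$Y=Y_r\to\cdots\to Y_0=\F_n\to\PP^1$$
of blow-ups at points, followed by a ruling. Its \emph{basis} is the basis $(F,\Sigma,E_1,\dots,E_r)$ of $\Pic(Y)$ given by the total transforms of a fiber, a minimal section and the exceptional curves. A curve of self-intersection less than $-2$ lies in every effective plurianticanonical divisor. Hence $n$ is bounded in terms of $Y$.

If $\rho(Y)\geq3$ and $L$ is a nef divisor, let $\tau(L)$ be the minimum of $L.E$ over all $(-1)$-curves $E$. By the cone theorem,
\begin{equation}\label{tau}
L+\tau(L)K_Y\ \text{ is nef.}
\end{equation}

\begin{lemma}\label{basis}
For each $d>0$ there is a constant $c$ with the following property. For every nef divisor $L$ on $Y$ with $0<L^2\leq d$, some blow-down structure satisfies $0\leq L.e\leq c$ for all members $e$ of its basis.
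\end{lemma}

\begin{proof}
On $\F_n$ we have $L=a(\Sigma+nF)+bF$ with $a,b\geq0$. Since $L^2=a^2n+2ab>0$, both $a=L.F$ and $b=L.\Sigma$ are at most $d$.

Let $\rho(Y)\geq3$ and $\tau=\tau(L)$. If $K_Y.L<0$, then $(L+\tau K_Y).L\geq0$ gives $\tau\leq d$. If $K_Y.L=0$, then $K_Y^2<0$, and $(L+\tau K_Y)^2\geq0$ gives $\tau^2\leq d$. Contract a $(-1)$-curve of degree $\tau$. The image of $L$ is nef of square $L^2+\tau^2\leq d+d^2$, and we conclude by induction on $\rho(Y)$.
\end{proof}

\begin{lemma}\label{ample}
If $Y$ has infinitely many $(-1)$-curves or $(-2)$-curves, then it has infinitely many ample classes with the same square.
\end{lemma}

\begin{proof}
Let $R$ be a $(-1)$-curve or a $(-2)$-curve. We claim that, for some blow-down structure, $R$ is a fiber component or the strict transform of the minimal section. This is clear if $\rho(Y)=2$ or $R^2=-1$. Otherwise choose an ample divisor $A$ such that the nef divisor $L=2A+(A.R)R$ is not proportional to $K_Y$. The nonzero nef divisor \eqref{tau} is orthogonal to $R$ and to some $(-1)$-curve $E$. Hence $(E.R)^2\leq E^2R^2=2$. After contracting $E$, the curve $R$ is again a $(-1)$-curve or a $(-2)$-curve, and the claim follows by induction.

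For a blow-down structure put $A_0=\Sigma+(n+1)F$ and $A_i=2A_{i-1}-E_i$. Then $A_i$ is very ample on $Y_i$, and
$$A_r^2\leq4^r(n+2),\qquad A_r.F=A_r.\Sigma=2^r.$$
So each $R$ has degree at most $2^r$ for some ample class of bounded square. One ample class serves only finitely many $R$.
\end{proof}

\section{Automorphisms of surfaces with trivial dualizing sheaf}\label{autsec}

This section provides the automorphisms of the canonical cover. We begin with smooth surfaces.

\subsection{Smooth surfaces}

The first lemma is a form of the Torelli theorem for anticanonical pairs. The idea is well known: see \cite{Loo81} and \cite{GHK15} for cycles, and \cite{Rai13} for general anticanonical curves. We include a proof that covers nonreduced curves and all characteristics.

\begin{lemma}\label{torelli}
Let $Y$ be a smooth projective rational surface and $D\in|-K_Y|$. Suppose that corresponding members of the bases of two blow-down structures have isomorphic restrictions to $D$. Then there is $g\in\Aut(Y)$, restricting to the identity of the scheme $D$, such that $g^*$ carries the first basis to the second.
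\end{lemma}

\begin{proof}
Let $\varphi\colon Y\to\PP^1$ and $\pi_i\colon Y\to Y_i$ be the maps of the first structure, and use primes for the second. We identify $Y_i'$ with $Y_i$ successively, so that $\pi_i'|_D=\pi_i|_D$. The last identification is $g$.

The sheaf $\cO_Y(K_Y+F)$ has no cohomology, so $H^0(\cO_Y(F))=H^0(\cO_D(F))$. After a change of coordinate on $\PP^1$, the maps $\varphi|_D$ and $\varphi'|_D$ therefore agree; call this map $\psi$. Since $R\varphi_*\cO_Y(K_Y+\Sigma)=0$, we have $\varphi_*\cO_Y(\Sigma)=\psi_*\cO_D(\Sigma)$. Thus $Y_0$ is the projectivization of $\psi_*\cO_D(\Sigma)$, and $\pi_0|_D$ is given by $\psi^*\psi_*\cO_D(\Sigma)\to\cO_D(\Sigma)$. This identifies $Y_0'$ with $Y_0$.

Suppose that $Y_{i-1}'=Y_{i-1}$, and now let $\psi$ denote the common map $D\to Y_{i-1}$. Let $q,q'$ be the next centers, and let $s,s'$ be the canonical sections of $\cO_Y(E_i)$ and $\cO_Y(E_i')$. As $\cO_Y(K_Y+E_i)$ has no cohomology, $s|_D$ is a basis of $H^0(\cO_D(E_i))$, and likewise for $s'$. So we can choose the isomorphism $\cO_D(E_i)\simeq\cO_D(E_i')$ to match these sections. Their zero locus is nonempty because $D.E_i=1$, and $\psi$ maps it to both $q$ and $q'$. Hence $q=q'$ and $Y_i'=Y_i=\PP(\fm_q)$.

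The derived direct images of $\cO_Y(K_Y-E_i)\subset\cO_Y(K_Y)$ on $Y_{i-1}$ are both $\omega_{Y_{i-1}}$. It follows that
$$s\colon\ \psi_*\cO_D(-E_i)=\fm_q/\omega_{Y_{i-1}}\longrightarrow\cO_{Y_{i-1}}/\omega_{Y_{i-1}}=\psi_*\cO_D$$
is injective. The morphism $\pi_i|_D$ is given by a surjection $\psi^*\fm_q\to\cO_D(-E_i)$. Its adjoint lifts the natural map $\fm_q\to\psi_*\cO_D$ through $s$, so it is uniquely determined. The same description applies to $\pi'_i|_D$, and therefore $\pi_i|_D=\pi_i'|_D$.
\end{proof}

The next lemma is in the literature except for K3 surfaces in characteristic $2$. For K3 surfaces in odd characteristic it is due to Lieblich and Maulik (\cite{LM18}). We follow their division into a liftable case and a period case, and in the latter we need only the infinitesimal Torelli property.

\begin{lemma}\label{smooth}
Let $Y$ be a smooth projective surface with $K_Y\sim0$. Then the ample classes of a given square in $\Num(Y)$ form finitely many $\Aut(Y)$-orbits.
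\end{lemma}

\begin{proof}
By \cite{BM77}, the surface $Y$ is abelian, (quasi-)bielliptic, K3, or an Enriques surface in characteristic $2$. In the (quasi-)bielliptic case $\Num(Y)$ is an isotropic lattice of rank two, so it has finitely many vectors of each positive square. The assertion is proved in \cite{NN81} for abelian surfaces and in \cite{Ste85} for K3 surfaces in characteristic zero. For Enriques surfaces it follows from \cite[Theorem 1.1]{BMS26}, which gives a rational polyhedral fundamental domain for $\Aut(Y)$ on the effective nef cone.

Let $Y$ be a K3 surface in characteristic $\ell>0$, and put $\Lambda=\Pic(Y)$. We refer to \cite{Huy16} for standard facts on K3 surfaces. Suppose that $L_1,L_2,\dots$ are ample classes with the same square in different orbits. Consider the Chern class map
$$c\colon\Lambda\otimes k\to\Fil^1H^2_{\mathrm{dR}}(Y).$$

First assume that the line $\Fil^2=H^0(\omega_Y)$ is spanned by $c(v)$ for some $v$. A subgroup of finite index in $\mathrm O(\Lambda)$ has finitely many orbits of vectors of given positive square. So we may assume that $L_j=\gamma_jL_1$, where $\gamma_j\in\mathrm O(\Lambda)$ is the identity modulo $\ell$. The K3 surfaces $Y'$ with an isometric embedding $\Lambda\to\Pic(Y')$ taking $L_1$ to an ample class form a Deligne--Mumford stack of finite type. Its tangent spaces embed in $H^1(T_{Y'})$, and the pairs $(Y,\gamma_j)$ are distinct points of it. Taking their closure in an \'etale chart and shrinking, we get a family over a smooth variety $Z$ of positive dimension. Its Kodaira--Spencer map is injective, and the pairs $(Y,\gamma_j)$ occur over a dense subset.

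Now $c(v)$ defines a section of the relative $H^2_{\mathrm{dR}}$ which is horizontal for the Gauss--Manin connection. Since $\gamma_jv=v$, it spans $\Fil^2$ over a dense subset, hence over a dense open subset. There the contraction of every Kodaira--Spencer class with the $2$-form vanishes in $H^1(\Omega^1)$. This contradicts injectivity.

Next assume that $\Fil^2$ is not in the image of $c$. Then $c$ has the same kernel as $\bar c\colon\Lambda\otimes k\to H^1(\Omega^1_Y)$. The map $c$ factors through $H^1(Z\Omega^1_Y)\subset H^2_{\mathrm{dR}}(Y)$, where $Z\Omega^1_Y$ is the sheaf of closed forms. The Cartier operator shows that $\sum a_ic(e_i)=0$, with $e_i\in\Lambda$, implies $\sum a_i^{1/\ell}\bar c(e_i)=0$. So the kernel is stable under Frobenius, and it is spanned by elements of $\Lambda/\ell\Lambda$. But $c$ is injective on $\Lambda/\ell\Lambda$ (cf.\ \cite[Section 1]{Ogu79}), by $H^0(\Omega_Y^1)=0$ and the exact sequence of \'etale sheaves
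$$0\to\cO_Y^*/\cO_Y^{*\ell}\to Z\Omega^1_Y\to\Omega^1_Y\to0.$$
Thus $\bar c$ is injective, and dually $H^1(T_Y)\to\Hom(\Lambda,H^2(\cO_Y))$ is surjective. As $H^2(T_Y)=0$, the surface $Y$ lifts projectively to the Witt vectors together with all its line bundles. By the characteristic zero case, two of the $L_j$ give isomorphic polarized geometric generic fibers. The isomorphism specializes by the theorem of Matsusaka and Mumford (\cite{MM64}), which is a contradiction.
\end{proof}

\subsection{Normal surfaces}

Let $\bar Y$ be a normal projective surface whose dualizing sheaf is generated by a rational $2$-form $\sigma$. A \emph{pole} of $\sigma$ is a divisorial valuation of $k(\bar Y)$ along which $\sigma$ has negative order. We say that an automorphism of a function field \emph{fixes} a divisorial valuation if it preserves the valuation and acts trivially on the residue field.

\begin{proposition}\label{normal}
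Let $M_1,M_2,\dots$ be numerically distinct ample line bundles on $\bar Y$ with the same square $d$, and let $\cV$ be a finite set of poles of $\sigma$. After passing to a subsequence, there are $g_j\in\Aut(\bar Y)$ with $g_j^*M_1\equiv M_j$. If $\sigma$ has a pole, then in addition:
\begin{enumerate}
\item $\bar Y$ is rational, and the class of $M_1$ has finite stabilizer in $\Aut(\bar Y)$;
\item the $g_j$ can be chosen to preserve $\sigma$ and to fix every member of $\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the minimal resolution, the divisor of $\sigma$ is $-D$ with $D$ effective and exceptional. The center of a pole lies on $D$, and blowing up a point of the integral divisor $D$ keeps $D$ effective. So there is a resolution $Y\to\bar Y$ on which $D\geq0$ and every member of $\cV$ is a component of $D$. We regard the $M_j$ as classes on $Y$. They are trivial on $D$, and the curves orthogonal to $M_j$ are exactly the exceptional ones. Hence an automorphism of $Y$ carrying the class of $M_1$ to that of $M_j$ descends to $\bar Y$.

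\emph{Case 1: $D=0$.} Then $\sigma$ has no pole. Choose an exceptional divisor $G$ that is negative on every exceptional curve. If $R$ is a non-exceptional $(-2)$-curve and $a=M_j.R\geq1$, the Cauchy--Schwarz inequality in $M_j^\perp$ gives
$$(G.R)^2\leq|G^2|(2+a^2/d)\leq3|G^2|a^2.$$
So for a fixed $n>0$ with $n^2>3|G^2|$, all the classes $nM_j-G$ are ample. By Lemma \ref{smooth}, we may assume that automorphisms $h_j$ pull them back to one class. The classes $h_j^*M_j$ have fixed square and fixed degree with respect to it, so infinitely many of them coincide.

\emph{Case 2: $D\neq0$ and $Y$ is irrational.} Then $Y$ is obtained by blow-ups from a $\PP^1$-bundle $Y_0$ over a curve of genus $g\geq1$. Write $M_j=M-\sum m_iE_i$, where $M$ comes from $Y_0$ and the $E_i$ are total transforms. Let $a$ be the degree of $M$ on a fiber, so that $0\leq m_i\leq a$. Using $(M+\frac a2K_{Y_0})^2=0$ and $K_Y.M_j=0$, we obtain
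$$d=M_j^2+aK_Y.M_j=2(g-1)a^2+\sum m_i(a-m_i).$$
Each nonzero term is at least $a-1$, so $a\leq d+1$. The numbers $a$, $m_i$ and the equation $K_Y.M_j=0$ determine the class of $M_j$. Therefore this case does not occur.

\emph{Case 3: $D\neq0$ and $Y$ is rational.} For each $j$ choose a blow-down structure for $M_j$ as in Lemma \ref{basis}, with basis $(e_{j,a})_a$. We may assume that the Gram matrices and the numbers $M_j.e_{j,a}$ do not depend on $j$. Then the projection of $e_{j,a}$ to $M_j^\perp$ has fixed square. Let $Q$ be the orthogonal complement of $\Pic(\bar Y)$ in $\Pic(Y)_\Q$. It is contained in every negative definite space $M_j^\perp$, so the projections of the $e_{j,a}$ to $Q$ are bounded. They lie in a lattice, and $\Pic(Y)/\Pic(\bar Y)\to Q$ has finite kernel. Thus we may assume that $e_{j,a}-e_{1,a}\in\Pic(\bar Y)$ for all $j$ and $a$.

Lemma \ref{torelli} now gives $g_j$ with $g_j^*M_1=M_j$ and $g_j|_D=\mathrm{id}$. It fixes the members of $\cV$. It preserves $\sigma$, because $H^0(\omega_Y(D))$ is dual to $H^2(\cO_Y(-D))=H^1(\cO_D)$. Finally, Lemma \ref{kernel} applies to the minimal resolution of $\bar Y$ and shows that the stabilizer of $M_1$ is finite.
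\end{proof}

The following lemma is what allows descent along inseparable covers. Let $Y'$ be obtained from the minimal resolution of $\bar Y$ by repeatedly blowing up the points where the exceptional locus does not have simple normal crossings. Every automorphism of $\bar Y$ lifts to $Y'$.

\begin{lemma}\label{wild}
Assume that $\ell>0$ and that $Y'$ is a rational or K3 surface. Let $u\in\Aut(\bar Y)$ preserve $\sigma$ and fix every pole of $\sigma$ that is a curve on $Y'$. Then, for every action of an infinitesimal group scheme on $\bar Y$, some power of $u$ commutes with the action.
\end{lemma}

\begin{proof}
The action factors through a Frobenius kernel $H$ of the automorphism group scheme of $\bar Y$. Conjugation by $u$ preserves $H$, whose Lie algebra is $H^0(T_{\bar Y})$. An automorphism of the local Artin algebra $\cO(H)$ that is trivial on the cotangent space is unipotent, and unipotent matrices have finite order since $\ell>0$. It is therefore enough to show that the eigenvalues of $u$ on $H^0(T_{\bar Y})$ are roots of unity.

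Let $\Delta\subset Y'$ be the reduced exceptional divisor. Replacing $u$ by a power, we may assume that it preserves every component $\Theta$ of $\Delta$. We may also assume that it is the identity on $\Theta$ whenever $(K_{Y'}+\Delta).\Theta>0$, since such a pointed curve has finitely many automorphisms. Contracting an eigenvector with $\sigma$ gives a nonzero regular $1$-form $\alpha$ on $Y'\setminus\Delta$ with $u^*\alpha=\lambda\alpha$. Let $G\geq0$ be the smallest divisor such that $\alpha$ is a section of $\Omega^1_{Y'}(\log\Delta)(G)$.

If $G=0$, then $\alpha$ has a nonzero constant residue along some component, because $H^0(\Omega^1_{Y'})=0$. Hence $\lambda=1$.

Otherwise, choose a component $\Theta$ of $G$ with $G.\Theta<0$, and consider
$$0\to\cO_\Theta(K_{Y'}+\Delta+G)\to\Omega^1_{Y'}(\log\Delta)(G)|_\Theta\to\cO_\Theta(G)\to0.$$
The form $\alpha$ gives a nonzero section of the first sheaf. Thus $(K_{Y'}+\Delta).\Theta>0$, and $u$ is the identity on $\Theta$. It acts on the conormal bundle of $\Theta$ by a scalar $\nu$. Comparing the leading terms of $\alpha$ and $\sigma$ along $\Theta$, we get
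$$\lambda=\nu^{-\ord_\Theta G}\quad\text{and}\quad\nu^{1+\ord_\Theta\sigma}=1.$$
So we are done unless $\sigma$ has a simple pole along $\Theta$. If $\Theta$ meets another polar curve, then that curve is transverse to $\Theta$ and pointwise fixed, so $\nu=1$.

In the remaining case the residue of $\sigma$ is a nonzero regular $1$-form on $\Theta$. Then $\Theta$ has positive genus, and it is a component of the anticanonical divisor $D$ on the minimal resolution $Y$, which is rational. We have $h^0(\Theta-D)=h^0(K_Y+\Theta)=p_a(\Theta)>0$. Hence $D=\Theta$ is a smooth elliptic curve. Every other exceptional curve $R$ on $Y$ has $\Theta.R=-K_Y.R\leq0$, so it misses $\Theta$. Therefore $(K_{Y'}+\Delta).\Theta=0$, a contradiction.
\end{proof}

\section{The criterion for finite generation}\label{fgsec}

We now prove Theorems \ref{criterion} and \ref{main}. Let $X$ be a smooth projective rational surface with $\kappa(-K_X)=0$ and $P=0$. We need one more lemma.

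\begin{lemma}\label{lift}
Let $X\to X_0$ be a birational morphism to a smooth surface, and let $u\in\Aut(X_0)$ preserve the image $N_0$ of $N$. Suppose that $u$ fixes $\ord_C$ for every component $C$ of $N$ of coefficient at least one. Then some power of $u$ lifts to $X$.
\end{lemma}

\begin{proof}
Factor the morphism into blow-ups $X_{i+1}\to X_i$ at points $q_i$, and let $N_i$ be the image of $N$ on $X_i$. Then $K_{X_{i+1}}+N_{i+1}$ is the pull-back of $K_{X_i}+N_i$, so $\mult_{q_i}N_i\geq1$. Suppose that $u$ lifts to $X_i$; it then preserves $N_i$. If $q_i$ is a singular point of $\Supp N_i$, it is periodic. Otherwise it lies on a component of coefficient at least one, and it is fixed. In both cases a power of $u$ lifts to $X_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The conditions are necessary by Theorem \ref{mds}. Conversely, suppose that nef divisors are semiample and that $X$ is not a Mori dream surface. We show that $\Aut^*(X)$ is infinite. By Theorem \ref{mds} and Lemma \ref{ample}, there are distinct ample classes $A_1,A_2,\dots$ with the same square. Lemma \ref{three} bounds $A_j.N$, so we may assume that the degrees of $A_j$ on the components of $N$ do not depend on $j$.

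If $Z$ is a union of curves with negative definite intersection matrix and $A$ is ample, let $A^Z$ be the projection of $A$ orthogonal to the components of $Z$. It is the sum of $A$ and an effective $\Q$-divisor supported on $Z$. Hence it is nef and big, and it is orthogonal exactly to the curves in $Z$.

\medskip
\emph{Step 1: the canonical cover.}
Let $m$ be the least positive integer with $mN$ integral, and put $U=X\setminus\Supp N$. The components of $N$ are numerically independent, so $K_U$ has order exactly $m$ in $\Pic(U)$. An $m$-canonical form with divisor $-mN$ defines a $\mu_m$-torsor
$$\pi\colon V=\Spec_U\bigoplus_{i\in\Z/m}\cO_U(iK_U)\longrightarrow U.$$
Generically $V$ is given by $z^m=h$. By minimality of $m$, the function $h$ is not an $r$-th power for any prime $r$ dividing $m$. Thus $V$ is integral. By duality, $\omega_V$ is generated by the projection $\sigma\colon\pi_*\cO_V\to\omega_U$ to the summand $i=1$.

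Let $B\subset X$ be the closure of the union of the curves in $U$ over which $V$ is not normal. It is empty unless $\ell>0$ and $\ell$ divides $m$. We claim that $A_j.B$ is bounded. Let $W$ be a resolution of the normalization of $X$ in $k(V)$. The divisor of $\sigma$ on $W$ is $-\mathfrak C$, where $\mathfrak C$ is the strict transform of the conductor, up to curves mapped to points or into $\Supp N$. The effective divisor $\mathfrak C$ dominates every component of $B$. Fix $\delta>0$ such that all $\delta A_j^{\Supp N}$ are integral, and let $H_j$ be their pull-backs to $W$. Lemma \ref{three} gives
$$\delta A_j.B\leq H_j.\mathfrak C=-K_W.H_j\leq3H_j^2,$$
and $H_j^2$ does not depend on $j$. This proves the claim.

Put $Z=\Supp N\cup B$. We may assume that the degrees of $A_j$ on all components of $Z$ do not depend on $j$. Since there are infinitely many $A_j$, no divisor supported on $Z$ has positive square.

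\medskip
\emph{Step 2: the case where $Z$ is not negative definite.}
Here $B\neq\emptyset$, so $\ell>0$ and $m>1$. There is a nonzero effective divisor $F$ supported on $Z$ and orthogonal to all its components. It is nef, hence semiample, and $F^2=K_X.F=0$. It defines a genus one fibration $X\to\PP^1$ for which $N$ is vertical.

We may assume that the degrees of $A_j$ on the fiber components do not depend on $j$. If these components spanned $F^\perp$ over $\Q$, then $A_j-A_1$ would be a multiple of $F$, and $A_j^2=A_1^2$ would give $A_j=A_1$. So the generic fiber has a line bundle of degree zero and infinite order. This is impossible on a cuspidal curve in positive characteristic, so the fibration is elliptic. Translation by this line bundle is an automorphism $u$ of the relatively minimal model $X_0$, of infinite order on $\Pic(X_0)$.

By Zariski's lemma, the image of $N$ is $N_0=\sum a_iF_i$, where each $F_i$ is a fiber divided by its multiplicity. A $(-1)$-curve $e$ on $X_0$ gives $\sum a_iF_i.e=1$. The divisor $N_0$ is not integral, because $N$ is not. Hence all $a_i<1$. If $F_i$ is of type $I_n$ with $n\geq0$, it is a reduced nodal curve, and all components of $N$ over it have coefficient less than one.

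Suppose that $F_i$ is of another type, and let $t$ be a local parameter at its image. Let $\mathcal J$ be the N\'eron model of the Jacobian over $R=k[[t]]$. The Jacobian has the Kodaira type of $F_i$ (\cite[Theorem 6.6]{LLR04}), so its reduction is additive. As $\ell>0$, each group $\mathcal J(R/t^n)$ is torsion. The translation action extends to an action of $\mathcal J$ on $X_0\times_{\PP^1}\Spec R$. Indeed, it extends over the generic points of the special fiber of $\mathcal J$ by uniqueness of minimal regular models, and then everywhere by translating with $\mathcal J(R)$. So for every $n$, some power of $u$ is the identity modulo $t^n$. For $n\geq2$, such an automorphism lifts to the blow-up at any point of the fiber, and the lift is the identity modulo $t^{n-1}$. Taking $n$ large, we see that a power of $u$ fixes all components of $N$ over $F_i$.

By Lemma \ref{lift}, a power of $u$ lifts to $X$. Thus $\Aut^*(X)$ is infinite in this case.

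\medskip
\emph{Step 3: the normal cover.}
From now on $Z$ is negative definite. The semiample classes $A^Z$ all define the contraction $X\to\bar X$ of $Z$ to a normal projective surface. They span the orthogonal complement of $Z$, so $\Pic(\bar X)$ has finite index in that lattice. Thus, for a fixed $\delta>0$, the classes $L_j=\delta A_j^Z$ are ample line bundles on $\bar X$. They are distinct and have the same square, because $A_j^Z-A_j$ does not depend on $j$. Put
$$\bar Y=\Spec_{\bar X}\bigoplus_{i\in\Z/m}\cO_{\bar X}(iK_{\bar X}).$$
This surface satisfies Serre's condition $S_2$ and agrees with $V$ over $X\setminus Z$. Hence it is normal, and $\sigma$ generates its dualizing sheaf. We have $\bar X=\bar Y/\mu_m$. Let $M_j$ be the pull-back of $L_j$.

Let $C$ be a component of $N$ of coefficient $a\geq1$. We claim that some pole of $\sigma$ lies over $\ord_C$. Let $x$ be a uniformizer of $R=\cO_{X,C}$, and let $\theta$ generate $\omega_X$ at the generic point of $C$. Regarded as an element $z\in k(V)$ of degree one, $\theta$ satisfies $z^m=\varepsilon x^{ma}$ with $\varepsilon\in R^*$. So $z/x$ lies in the integral closure $R'$ of $R$ in $k(V)$, while $\sigma(z/x)=\theta/x$. Thus $\sigma$ is not in the canonical module $\Hom_R(R',R\theta)$ of $R'$, as claimed.

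Let $\cV$ consist of one such pole for each $C$, together with the polar curves on the resolution $Y'$ of Lemma \ref{wild}. Take automorphisms $g_j$ as in Proposition \ref{normal}.

\medskip
\emph{Step 4: descent.}
Write $\mu_m=\mu_{m'}\times\mu_{m''}$, with $\mu_{m'}$ \'etale and $\mu_{m''}$ infinitesimal, and let $s$ generate $\mu_{m'}$. The elements $s_j=g_jsg_j^{-1}$ lie in the stabilizer $G\subset\Aut(\bar Y)$ of the numerical class of $M_1$. With its reduced structure, $G$ is a smooth algebraic group. Since $H^1(\Z/m',\operatorname{Lie}G)=0$, conjugacy classes are open in $\{g\in G:g^{m'}=1\}$, so there are finitely many (cf.\ \cite{Wei64}). Hence there is an index $i$ such that $s_i=h_js_jh_j^{-1}$ with $h_j\in G$ for infinitely many $j$. If $\sigma$ has a pole, then $G$ is finite, and we can arrange that all $h_j=1$.

The automorphisms $u_j=g_i^{-1}h_jg_j$ commute with $s$, and $u_j^*M_i\equiv M_j$. The group they generate thus contains an element $u$ of infinite order on $\Num(\bar Y)$. It commutes with $s$ and fixes the members of $\cV$. If $\sigma$ has a pole, then $u$ also preserves $\sigma$.

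We claim that a power of $u$ commutes with $\mu_{m''}$. Assume that $m''>1$, so that $\ell$ divides $m$. If $\sigma$ has a pole, the claim is Lemma \ref{wild}. Otherwise $\bar Y$ has rational double points and $K_{Y'}\sim0$. We show that $Y'$ is a K3 surface.
\begin{itemize}
\item It is not (quasi-)bielliptic, since there are infinitely many $M_j$.
\item It is not abelian. Otherwise $\mu_{m''}$ would act by translations, hence trivially on $H^2(\cO_{\bar Y})$. But this space is $H^2(\cO_{\bar X}(K_{\bar X}))$, which has weight one.
\item It is not an Enriques surface. Otherwise $\ell=2$ and $h^1(\cO_{\bar Y})=1$. The duality $h^1(nK_{\bar X})=h^1((1-n)K_{\bar X})$ would then give a solution of $2n\equiv1\pmod m$, although $m$ is even.
\end{itemize}
For a K3 surface, $H^2_{\mathrm{dR}}$ is the reduction of $H^2_{\mathrm{crys}}$, on which the characteristic polynomial of $u$ has rational coefficients by the Lefschetz formula. So $u^*\sigma/\sigma$ is algebraic over $\F_\ell$, and a power of $u$ preserves $\sigma$. Lemma \ref{wild} now proves the claim.

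Replacing $u$ by a power, we obtain an automorphism $\bar u$ of $\bar X$. The class of $M_1$ has an infinite orbit under $u$, so $L_1$ has an infinite orbit under $\bar u$. The automorphism $\bar u$ acts on the minimal resolution $X_0$ of $\bar X$. It preserves the image of $N$, which is $-K_{X_0/\bar X}$. By the choice of $\cV$, it fixes $\ord_C$ for every component $C$ of coefficient at least one. By Lemma \ref{lift}, a power of $\bar u$ lifts to $X$, and $\Aut^*(X)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the exceptional curve. We have $P=0$, and $-K_{\widetilde S}$ is the class of the strict transform $\widetilde N=f^*N-E$, whose support is negative definite. So $\kappa(-K_{\widetilde S})=0$, and Lemma \ref{LT} and Theorem \ref{criterion} apply to $\widetilde S$.

First, we show that (1) holds if and only if nef divisors on $\widetilde S$ are semiample. This is clear if $N$ is not integral. If $N$ is integral, then $f$ maps $\widetilde N$ isomorphically to $N$. Let $C$ be the component through $p$. Let $G$ be any divisor on $S$ with $G.C=n>0$ that is orthogonal to the other components; one exists by negative definiteness. Over $\Q$, the lattice $\Lambda_{\widetilde S}$ is spanned by $f^*\Lambda_S$ and $f^*G-nE$. The classes in $\Lambda_S$ are torsion on $N$, and $f^*G-nE$ restricts to $\cO_N(G)\otimes\cO_N(-np)$. If this line bundle is torsion, then (1) holds. Conversely, if (1) holds, we can choose $G$ and $n$ so that it is trivial.

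Second, the stabilizer of $E$ in $\Aut^*(\widetilde S)$ embeds in the finite group $\Aut^*(S)$. So (2) holds if and only if $\Aut^*(\widetilde S)$ is finite.
\end{proof}

\begin{corollary}\label{rankone}
In Theorem \ref{main}, suppose that $N$ has $\rho(S)-1$ components. Then $\widetilde S$ is a Mori dream surface if and only if condition (1) holds.
\end{corollary}

\begin{proof}
The lattice $\Lambda_S$ is generated by a nef and big class $L$, and $\Lambda_{\widetilde S}$ has rank two. The nef classes in $\Lambda_{\widetilde S}\otimes\R$ form a cone, and $f^*L$ spans one of its two boundary rays, since $f^*L.E=0$. A subgroup of index at most two in $\Aut^*(\widetilde S)$ fixes $f^*L$, so this group is finite.
\end{proof}

\section{The locus of Mori dream centers}\label{locussec}

This section is devoted to Theorem \ref{locus}. For irreducible $N$ we use a theorem of Nikulin (\cite{Nik83}): up to isometry, there are only finitely many even lattices of signature $(1,9)$ in which the reflections in vectors of square $-2$ generate a subgroup of finite index in the orthogonal group.

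\begin{lemma}\label{nikulin}
There is a constant $b$, independent of $k$, with the following property. Let $T$ be a smooth projective rational surface with $K_T^2=0$, and let $N\in|-K_T|$ be reduced and irreducible. Let $e$ be a $(-1)$-curve meeting $N$ at $q$. If the blow-up $X$ of $T$ at a smooth point $p$ of $N$ is a Mori dream surface, then $\cO_N(q-p)$ has order at most $b$.
\end{lemma}

\begin{proof}
We write $N$ also for its strict transform. On $X$ we have $N^2=-1$, and $\Lambda_X$ is even and unimodular of signature $(1,9)$. By Lemma \ref{LT}, the kernel $\Lambda'$ of $\Lambda_X\to\Pic(N)$ has finite index. It contains all $(-2)$-curves.

For every $(-1)$-curve $R$, the class $R+N$ is effective of square zero. So the nef classes in $\Lambda_X\otimes\R$ are cut out of the closed positive cone by the $(-2)$-curves alone. They form a rational polyhedral cone. Hence the reflection group of $\Lambda'$ has a chamber of finite volume, and $\Lambda'$ is one of Nikulin's lattices. This bounds $|\det\Lambda'|=[\Lambda_X:\Lambda']^2$. Finally, $\cO_N(q-p)$ is the restriction of the class $e-E\in\Lambda_X$, where $E$ is the exceptional curve.
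\end{proof}

\begin{proof}[Proof of Theorem \ref{locus}]
By \cite[Theorem 1.2]{HP}, the set $\cM(S)$ contains the closed set $\{\mult_pN>1\}$. All but finitely many of the other redundant points lie on the curves $C^\circ$. So $\cM(S)$ is closed if each $\cM(S)\cap C^\circ$ is finite or equal to $C^\circ$.

Suppose first that $N$ is integral. Then $\omega_N\simeq\cO_N$ and $h^0(\cO_N)=h^1(\cO_N)=1$, while $h^1(\cO_{N'})=h^0(K_S+N')=0$ for $0<N'<N$. The kernel of $\Pic^0(N)\to\Pic^0(N_{\mathrm{red}})$ is unipotent. It follows that $\Pic^0(N)=\G_a$, unless $N$ is a smooth elliptic curve, an irreducible nodal curve or a cycle. For $p\in C^\circ$, duality and Riemann--Roch give $h^0(\cO_N(p))=1$. So $p\mapsto\cO_N(p)$ is injective on $C^\circ$.

If $p$ and $p'$ in $C^\circ$ both satisfy condition (1) of Theorem \ref{main}, then a multiple of $\cO_N(p-p')$ comes from $\Lambda_S$. Hence $\cO_N(p-p')$ is torsion. This proves (3). It also proves (2), because for a cycle $C^\circ$ is a torsor under $\Pic^0(N)=\G_m$.

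For (1), contract $(-1)$-curves to obtain $S\to T$ with $K_T^2=0$. The curve $N$ maps isomorphically to its image. For all but finitely many $p\in N$, the blow-up of $S$ at $p$ dominates the blow-up of $T$ at $p$. An elliptic curve and $\G_m$ have finitely many points of order at most $b$, so Lemma \ref{nikulin} gives (1).

It remains to prove closedness when $N$ is not integral, or when $\Pic^0(N)=\G_a$ and $\ell>0$. In these cases nef divisors are semiample on the blow-up at every geometric point of $C^\circ$, by Lemma \ref{LT}. Let $\mathcal X\to C^\circ$ be the blow-up of $S\times C^\circ$ along the graph of the inclusion. The Picard groups of all geometric fibers are identified with $\Pic(S)\oplus\Z E$. Let $X$ be the geometric generic fiber.

If $X$ is not a Mori dream surface, then by Theorem \ref{criterion} it has an automorphism of infinite order on $\Pic(X)$. This automorphism spreads out over a curve dominating $C^\circ$, and it acts in the same way on the Picard groups of the fibers. So only finitely many closed fibers are Mori dream surfaces.

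If $X$ is a Mori dream surface, it has finitely many $(-1)$-curves. Every $(-1)$-curve on a closed fiber deforms to $X$, since its normal bundle has no cohomology. So every closed fiber has finitely many $(-1)$-curves. Condition (2) of Theorem \ref{main} then holds at every point, and $C^\circ\subset\cM(S)$.
\end{proof}

\section{Examples}\label{exsec}

We show that the conditions in Theorem \ref{main} are independent, and that each kind of locus in Theorem \ref{locus} occurs. Recall that a smooth projective rational surface with an effective $k^*$-action is a Mori dream surface (\cite{Kno93}).

\begin{example}[the whole curve]
On $\PP^1\times\PP^1$ take two disjoint sections $C,C'$ and four fibers $F_i$. Then $C+C'+\frac12\sum F_i$ is anticanonical. For each $i$, blow up $C\cap F_i$ and then the intersection of the exceptional curve with $F_i$. Finally, blow up three general points of $C'$. On the resulting surface $S$, the divisor $N$ has two connected components. Each consists of a curve of coefficient one, namely $C$ with $C^2=-4$ or $C'$ with $C'^2=-3$, and four $(-2)$-curves of coefficient $\frac12$ attached to it. This configuration is negative definite, so $\kappa(-K_S)=0$. The $k^*$-action along the fibers lifts to $S$ and fixes $C$ pointwise. Hence $C\subset\cM(S)$.
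\end{example}

\begin{example}[one point]
Assume that $\ell=0$ or $\ell>\max(b,3)$. Let $T$ be the rational elliptic $k^*$-surface with a fiber of type $\widetilde E_8$ and a cuspidal fiber $N$. Let $S$ be its blow-up at the point $q$ where the section meets $N$, as in \cite[Example 5.5]{HP}. The point of $N\subset S$ over $q$ is fixed by $k^*$, so it lies in $\cM(S)$. For any other smooth point $p$, the order of $\cO_N(q-p)$ is infinite or equal to $\ell$. By Lemma \ref{nikulin}, the set $\cM(S)\cap N^\circ$ is a single point. At the other points condition (1) fails if $\ell=0$, whereas for $\ell>0$ condition (1) holds and condition (2) fails.
\end{example}

\begin{example}[the roots of unity]\label{cycle}
The Newton polygon of $1+x^2y+xy^3$ is a triangle with primitive edges and area $\frac52$. Let $T$ be a smooth projective toric surface dominating both $\PP^2$ and the toric surface of this triangle. The curve $\Gamma\subset T$ defined by the polynomial has $\Gamma^2=5$, and it meets the toric boundary transversally at three points. Let $S$ be the blow-up at these points, and let $N$ be the strict transform of the boundary. On $S$ we have $\Gamma^2=2$ and $\Gamma\cap N=\emptyset$. So $N$ is a negative definite cycle with $\rho(S)-1$ components, and $\Gamma$ spans $\Lambda_S$ over $\Q$. By Lemma \ref{LT} and Theorem \ref{criterion}, the surface $S$ is a Mori dream surface.

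Let $C$ be a component of $N$. Since $\G_m$ is divisible, the points of $C^\circ$ satisfying condition (1) form a full coset of the torsion subgroup. By Corollary \ref{rankone}, the set $\cM(S)\cap C^\circ$ is therefore exactly the set of roots of unity, for a suitable coordinate. If $k$ is not algebraic over a finite field, this set is not constructible, and at the remaining points condition (2) holds while condition (1) fails.
\end{example}

\begin{example}\label{second}
We show that in every characteristic there is a center satisfying (1) but not (2). Let $S_0$ be the surface of Example \ref{cycle}, and consider tuples of nine points $p_i\in N$, three on the strict transform of each coordinate line. The tuples all of whose points satisfy (1) form a coset of the torsion subgroup of $\G_m^9$. For such a tuple, $\cO_N(3H-\sum p_i)$ is torsion, where $H$ is the class of a line. It can be made trivial by moving one point within its coset. Hence these tuples are dense among the tuples cut out by plane cubics, which form a coset of a subtorus.

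So we can choose the $p_i$ to satisfy (1) and to be the base points of a pencil spanned by the triangle and a general cubic. The triangle is the only reducible member of this pencil. The associated elliptic surface has Mordell--Weil rank $6$, and thus infinitely many $(-1)$-curves. Let $S_i$ be the blow-up of $S_0$ at $p_1,\dots,p_i$. Then $S_9$ dominates the elliptic surface, so it is not a Mori dream surface. Take the least $i$ such that $S_i$ is not a Mori dream surface. The redundant blow-up $S_i\to S_{i-1}$ satisfies (1), and so it violates (2).
\end{example}

\end{document}
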